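\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\Q{\mathbb{Q}}
\def\cS{\mathcal{S}}
\def\rd{\mathrm{d}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\Ima}{im}

\title{Algebraic overtwistedness of contact $(+1)$-surgeries from functoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhou's theorem that contact homology vanishes after a $(+1)$-surgery along a Legendrian sphere that is rationally essential in a split or flexible filling. Deleting a neighborhood of the sphere from the symplectization defines an operation on contact homology. This operation hits the unit, and the surgery cobordism annihilates it because the sphere lies in a symplectic ellipsoid there. The proof uses no Hamiltonian Floer theory and no virtual counts other than those constructed by Pardon. It needs no assumption on the first Chern class.
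\end{abstract}

\maketitle

\section{Introduction}

Overtwisted contact structures are classified by homotopy theory \cite{Eli,BEM}, while tight ones can carry symplectic rigidity. Surgery connects the two classes, since every closed contact manifold arises from the standard sphere by isotropic and coisotropic surgeries \cite{DG,CoE}. Along a Legendrian sphere both kinds are available, and the coisotropic one is the contact $(+1)$-surgery.

Contact homology \cite{EGH,Par} records some of what is lost in this process. It vanishes on overtwisted manifolds \cite{BvK}, and a manifold on which it vanishes is called algebraically overtwisted \cite{BN}. By functoriality, an isotropic surgery cannot make it vanish. A $(+1)$-surgery can do so even when the result is tight, as Avdek \cite{Avd} discovered. The following criterion is due to Zhou \cite[Theorem 1.1]{Zho}. It is a counterpart in all dimensions of a theorem of Ding, Li and Wu \cite{DLW} in Heegaard Floer theory.

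\begin{theorem}\label{thm:main}
Let $n\ge 2$, and let $W^{2n}$ be either
\begin{enumerate}
\item a product $V\times\D$ of a Liouville domain with a disk, or
\item a flexible Weinstein domain.
\end{enumerate}
Let $\Lambda\subset Y=\partial W$ be a Legendrian sphere with $[\Lambda]\ne0$ in $H_{n-1}(W;\Q)$. Then the result $Y_\Lambda$ of a contact $(+1)$-surgery along $\Lambda$ has vanishing contact homology.
\end{theorem}

In \cite{Zho}, the second case carries the further hypothesis that $c_1(W)$ is torsion. We will not need it.

Zhou's proof finds Floer planes through $\Lambda$ from the vanishing of symplectic cohomology. It moves them into the symplectization using the results of \cite{ZhoADC,ZhoProd} and Lazarev's index estimates \cite{Laz}. It then follows them through the surgery cobordism, which requires virtual counts of constrained Floer planes with additional negative punctures. Later work develops this circle of ideas for strong cobordisms \cite{ZhoAPT} and, through augmented Floer theories, for surgeries on the standard sphere \cite{ALZ}.

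We keep Zhou's strategy of playing curves through $\Lambda$ against the disk that $\Lambda$ bounds in the surgery cobordism. However, we use none of these Floer-theoretic inputs, and we examine no moduli space in the surgery cobordism. In the symplectization of $Y$, the sphere $\Lambda$ has a neighborhood $U\cong DT^*S^{n-1}\times\D$. Its complement is a cobordism, and we obtain an operation
\[
D\colon \CH(Y)\longrightarrow \CH(Y)\otimes\CH(\partial U)\xrightarrow{\ \Id\otimes\ell\ }\CH(Y),
\]
where $\ell$ is a functional supported in degree $n-1$. In the surgery cobordism, $U$ lies inside an ellipsoid, whose boundary has no contact homology in that degree. Hence the unital map $\CH(Y)\to\CH(Y_\Lambda)$ kills the image of $D$, and it remains to show that this image contains $1$. For $V\times\D$, this comes from the spheres $\{v\}\times S^2$. A flexible domain is reduced to the example $W=U$ by arranging that its last handle has index $n-1$.

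Several ingredients are borrowed. Replacing a point constraint by a negative end on a small ellipsoid is a device used by Siegel \cite{Sie}. Chaidez, Datta, Prasad and Tanny \cite{CDPT} define constrained maps in Pardon's framework by deleting a domain, and $D$ is such a map with $U$ as the deleted domain. Capping $V\times\D$ to $V\times S^2$ comes from the Eliashberg--Floer--McDuff theorem \cite{McD} and its extensions \cite{OV,BGZ}. The Reeb dynamics of a subcritical handle goes back to Cieliebak \cite{Cie} and Yau \cite{Yau}. Ghiggini, Niederkr\"uger and Wendl \cite{GNW} used subcritical belt spheres to constrain fillings.

Throughout, contact manifolds are closed and co-oriented, and we write $m=n-1$.

\section{Contact $(+1)$-surgeries and flexible handles}

We need one property of the $(+1)$-surgery, valid for every parametrization of $\Lambda$; see \cite{CoE}. There is a Weinstein cobordism $W_\Lambda$ with concave boundary $Y_\Lambda$ and convex boundary $Y$, consisting of one $n$-handle. Its co-core is a Lagrangian disk with boundary $\Lambda$, tangent to the Liouville field.

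We also use three results of Cieliebak and Eliashberg.
\begin{enumerate}
\item[(W1)] A subcritical Weinstein domain is deformation equivalent to a product $V\times\D$ \cite[Theorem 14.16]{CE}. In dimension $4$, flexible domains are by definition subcritical.
\item[(W2)] Let $W^{2n}$ be a flexible domain with $n\ge3$. Let $\phi$ be a Morse function on $W$ with $\partial W$ as its regular maximal level and with no critical point of index greater than $n$. Then the Weinstein structure is homotopic to one with Morse function $\phi$ \cite[Theorems 13.1 and 14.5]{CE}; see also \cite[Theorem 1.2]{CE2}.
\item[(W3)] By a Weinstein homotopy supported near a nondegenerate critical point, the structure can be made to agree near that point with any local Weinstein model having the same index and critical value \cite[Proposition 12.12]{CE}.
\end{enumerate}
By Gray stability, a Weinstein homotopy does not change the contact boundary.

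\begin{proposition}\label{prop:handle}
Let $W$ and $\Lambda$ be as in Theorem \ref{thm:main}(2), with $W$ connected and $n\ge3$. After attaching Weinstein $2$-handles away from $\Lambda$ and applying a Weinstein homotopy, the last handle of $W$ has index $m$, and its belt sphere $\Sigma\cong S^n$ satisfies $\Lambda\cdot\Sigma\neq0$.
\end{proposition}

\begin{proof}
Attach $2$-handles along isotropic circles that avoid $\Lambda$ and generate $\pi_1(\partial W)\cong\pi_1(W)$. Since $n\ge3$, the domain stays flexible and $[\Lambda]$ stays nonzero. By (W2), it now suffices to find a smooth handle decomposition with the stated property and with indices at most $n$.

As $W$ is simply connected, we may assume that it has one $0$-handle and trade its $1$-handles for $3$-handles \cite[Theorem 8.1]{Mil}. Choose an integral $m$-cocycle $\chi$ of the handle complex with $\chi([\Lambda])\ne0$. After dividing by an integer, $\chi$ is onto $\Z$. By handle slides \cite[Theorem 7.6]{Mil}, we arrange that $\chi$ is $1$ on one $m$-handle $H$ and $0$ on the others.

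Since $\chi$ is a cocycle, the attaching sphere of each $n$-handle has intersection number zero with the belt sphere of $H$. The level containing these spheres has dimension at least $5$. Both it and the complement of the belt sphere in it are simply connected, as there are no $1$-handles. The Whitney trick \cite[Theorem 6.6]{Mil} therefore moves the attaching spheres off $H$, and $H$ can be attached last. Then $\Lambda\cdot\Sigma=\pm\chi([\Lambda])\ne0$.
\end{proof}

\section{Contact homology and an operation on it}

\subsection{Contact homology}
For a nondegenerate contact form $\alpha$ on $Y^{2n-1}$, let $\CC(Y)$ be the free supercommutative $\Q$-algebra with a generator $q_\gamma$ for each good Reeb orbit. The degree $|\gamma|=\mu_{CZ}(\gamma)+n-3$ is defined modulo $2$, and is an integer once the determinant line of the contact structure is trivialized. The differential $\partial$ counts rational curves with one positive end in $\widehat Y=(\R_s\times Y,\rd(e^s\alpha))$, and its homology is $\CH(Y)$. The same count in an exact cobordism $X$ gives a map $\Phi_X\colon\CH(\partial_+X)\to\CH(\partial_-X)$.

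\begin{theorem}[{Pardon \cite[Theorem 1.1 and \S1.7]{Par}}]\label{thm:Pardon}
Contact homology is a symmetric monoidal functor from contact manifolds and deformation classes of exact cobordisms to unital supercommutative $\Q$-algebras. Only moduli spaces of virtual dimension zero contribute to $\partial$ and $\Phi_X$. If such a compactified moduli space is regular, its virtual count is its signed count.
\end{theorem}

In particular, $1\neq0$ in $\CH(Y)$ if $Y$ has an exact filling.

All the curves that we count directly are somewhere injective. Note that a curve whose only positive end is a simple orbit has this property. We use the following standard facts about such curves.
\begin{itemize}
\item SFT compactness holds, including under neck-stretching \cite{BEHWZ}.
\item They are regular for generic $J$ \cite{Dra,Wen}. So they have index at least $0$, and at least $1$ if they are nontrivial curves in a symplectization.
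\item Rigid regular buildings joined along simple orbits glue uniquely, and compatibly with coherent orientations; see \cite[\S5]{Par} and \cite{BM}.
\end{itemize}
Here the index is the Fredholm index, without marked points and before dividing by translations. It is additive over a building. Requiring a curve to pass through an $m$-dimensional cycle lowers the dimension of its moduli space by $m$. We always take $J$ and the constraining cycles to be generic.

\subsection{Short orbits}\label{ss:short}
Let $a$ be the least action of a Reeb orbit of $\alpha$. Call an orbit \emph{short} if its action is less than $2a$. Short orbits are simple. Let $\cS\subset\CC(Y)$ be the vector space spanned by $1$ and the short generators. By Stokes' theorem, a rational curve in $\widehat Y$ whose only positive end is short is either a plane or a cylinder ending at a short orbit. Thus $\cS$ is a subcomplex, on which $\partial$ is an honest count.

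Let $\Lambda\subset Y$ be a Legendrian sphere, moved off the short orbits by a small isotopy. Define $N_\Lambda\colon\cS\to\cS$ by $N_\Lambda(1)=0$ and
\[
N_\Lambda(q_\gamma)=\#\{\text{planes from }\gamma\}\cdot1+\sum_{\gamma'}\#\{\text{cylinders from $\gamma$ to }\gamma'\}\cdot q_{\gamma'},
\]
where we count curves of index $m$ with a marked point on $\{0\}\times\Lambda$. The ends of the one-dimensional moduli spaces give $\partial N_\Lambda=\pm N_\Lambda\partial$.

Choose $\delta>0$ such that all short orbits have action less than $2ae^{-2\delta}$. If $J$ is changed to any compatible structure inside the collar $(-\delta,\delta)\times Y$, the negative ends of a curve from a short orbit still have total action less than $2a$. Hence $N_\Lambda$ is still defined. The moduli spaces for a generic path of such structures show that it changes by a chain homotopy.

\subsection{The neighborhood $U$}\label{ss:U}
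Let $g\colon S^m\to[0,1]$ be a Morse function with two critical points, of values $0$ and $1$. Choose a metric such that $g=1-|q|^2$ in Euclidean coordinates near the maximum. On $T^*S^m$, take the Liouville field $p\,\partial_p$ plus a small positive multiple of the cotangent lift of $\nabla g$. It is tangent to the zero section and gradient-like for $K=|p|^2+g$. Give $\C$ the radial Liouville field, and put
\[
\widehat U=T^*S^m\times\C,\qquad F=\pi|z|^2+\epsilon(K-1),\qquad U_\eta=\{F\le\eta\}\quad(0<\eta\le\epsilon).
\]
Each $U_\eta$ is a model of $DT^*S^m\times\D$, with \emph{core} $S^m\times\{0\}$. The function $F$ has a minimum and a saddle of index $m$. Near the saddle,
\begin{equation}\label{eqn:saddle}
F=\pi|z|^2+\epsilon(|p|^2-|q|^2).
\end{equation}
Let $\beta\subset\partial U_\eta$ be the Reeb orbit $\{q=p=0\}$. The bundle $TS^m\otimes\C$ is trivial, and we grade orbits using a product unitary trivialization of $T\widehat U$.

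\begin{proposition}\label{prop:index}
Let $\epsilon$ be small. For each $\eta$, every sufficiently small nondegenerate perturbation of $\partial U_\eta$ has the following properties: $|\beta|=m$, all other orbits have degree greater than $m$, and all orbits of degree $m+1$ are simple.
\end{proposition}

\begin{proof}
Parametrize Reeb orbits as Hamiltonian orbits of $F$. The linearized flow solves $\dot\Psi=iA(t)\Psi$ with $A(t)=0\oplus2\pi I_2+O(\epsilon)$, uniformly on $\{K\le3\}\times\C$. The mean index is monotone in $A$, so an orbit of period $\tau$ has mean index at least $(2-O(\epsilon))\tau\ge\tau$. This is also the mean index of the Reeb orbit, which differs from $\mu_{CZ}$ by at most $n-1$. The degree is therefore at least $\tau-2$. This estimate survives a $C^2$-small perturbation of $F$, so only periods $\tau\le m+3$ matter.

For small $\epsilon$, the Hamiltonian $\epsilon K$ has no nonconstant orbit of period at most $m+4$ in $\{K\le3\}$. The orbits on $\partial U_\eta$ in this range are thus the $j$-fold covers of the circles over the two critical points of $K$. They are nondegenerate, so a small perturbation preserves them and creates no others of period at most $m+3$. Over a critical point of Morse index $\nu$ they have $\mu_{CZ}=2j+m-\nu$. Their degrees are $m+2j-2$ over the saddle and $2m+2j-2$ over the minimum.
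\end{proof}

Fix such an $\epsilon$, and let $U$ be such a perturbation of $U_\epsilon$. Define a linear map $\ell\colon\CC(\partial U)\to\Q$ as follows. The number $\ell(q_\beta)$ is the count of planes in $\widehat U$ asymptotic to $\beta$ with a marked point on the core, and $\ell$ vanishes on all other monomials.

To see that this is well defined, consider a nontrivial curve in $\R\times\partial U$ with one positive end, of degree at most $m+1$, and with at least one negative end. It has index at least $1$, since the positive end is simple. By Proposition \ref{prop:index}, it must be a cylinder from an orbit of degree $m+1$ to $\beta$. Hence the planes counted by $\ell$ cannot break. For an orbit $\beta'$ of degree $m+1$, it also follows that the planes from $\beta'$ through the core form a $1$-manifold whose ends are counted by $\ell(\partial q_{\beta'})$. So $\ell(\partial q_{\beta'})=0$. There are no other monomials of degree $m+1$, as $q_\beta^2=0$ when $m=1$. Thus $\ell$ descends to $\CH(\partial U)$.

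\subsection{The operation $D$}
For a Legendrian sphere $\Lambda\subset Y$, the cylinder $\R\times\Lambda\subset\widehat Y$ is Lagrangian. A Weinstein neighborhood of it is an open subset of $T^*(\R\times S^m)=T^*S^m\times\C$. It contains arbitrarily small rescaled copies of $U$ with core $\{0\}\times\Lambda$. These copies are exact, since both Liouville forms vanish on the core.

The complement of such a copy is an exact cobordism, once the primitive is adjusted by a compactly supported exact form. It induces a map $\Delta\colon\CH(Y)\to\CH(Y)\otimes\CH(\partial U)$, and we set
\[
D=(\Id\otimes\ell)\circ\Delta\colon\CH(Y)\to\CH(Y).
\]
Shrinking the copy, sliding it to another section of $\R\times\Lambda$, or moving $\Lambda$ by a Legendrian isotopy only deforms the cobordism. Hence $D$ can be computed with any nondegenerate contact form on $Y$ and an arbitrarily small copy of $U$.

\begin{proposition}\label{prop:DN}
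If $x\in\cS$ is a cycle of pure parity, then $D[x]=\pm[N_\Lambda x]$.
\end{proposition}

\begin{proof}
Put $U$ inside the collar of \S\ref{ss:short}, and stretch the neck along $\partial U$. The curves counted by $N_\Lambda(q_\gamma)$ converge to buildings of total index $m$. By exactness and genus zero, each component has exactly one positive end. All the orbits in $Y$ that occur are short, so every component with its positive end in $Y$ is regular.

Exactly one component $u$ lies in the completed complement of $U$. Let $\beta_1,\dots,\beta_l$ be its ends on $\partial U$. We have $l\ge1$, because the building meets the core. The part of the building below $\beta_i$ is a possibly broken plane, of total index $|\beta_i|$. Therefore
\[
m=\operatorname{ind}(u)+\sum_{w\subset\widehat Y}\operatorname{ind}(w)+\sum_{i=1}^l|\beta_i|,
\]
where $w$ runs over the nontrivial components in $\widehat Y$. Here $\operatorname{ind}(u)\ge0$, $\operatorname{ind}(w)\ge1$ and $|\beta_i|\ge m$. So $u$ has index $0$, there is no $w$, and $\beta$ is the only end on $\partial U$. By \S\ref{ss:U}, the part below $\beta$ is one of the planes counted by $\ell$.

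The same index count applies to the compactified moduli spaces that give the coefficients of $1\otimes q_\beta$ and $q_{\gamma'}\otimes q_\beta$ in $\Delta(q_\gamma)$. There the total index is $0$, and the levels in $\R\times\partial U$ contribute $\sum|\beta_i|-m$. So these spaces consist precisely of the regular curves $u$ above, and Theorem \ref{thm:Pardon} identifies the coefficients with their signed counts. Gluing along $\beta$ now gives $N_\Lambda(q_\gamma)=\pm(\Id\otimes\ell)\Delta(q_\gamma)$ for a long neck, with a sign depending only on parity.
\end{proof}

\section{Vanishing of contact homology}
We show in \S\ref{ss:unit} that $D$ hits the unit, and in \S\ref{ss:disk} that a Lagrangian disk annihilates $D$.

\subsection{Holomorphic curves through $\Lambda$}\label{ss:unit}

\subsubsection{Case 1: a split filling}

\begin{proposition}\label{prop:split}
Let $\Lambda\subset Y=\partial(V\times\D)$ be a Legendrian sphere with $[\Lambda]\ne0$ in $H_m(V\times\D;\Q)$. Then $1\in\Ima D$.
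\end{proposition}

\begin{proof}
\emph{The contact form.} Let $r\ge1$ be the Liouville coordinate on the end of the completion $\widehat V$. Let $h$ be a smooth function that vanishes on $V$ and is convex and increasing in $r$, with $h(r_0)=1$. We use the model
\[
W=\{\pi|z|^2+h\le1\}\subset\widehat V\times\C.
\]
On $\partial W$, the Liouville form takes the value $\pi|z|^2+rh'\ge1$ on the Hamiltonian vector field of $\pi|z|^2+h$. An orbit with $z\ne0$ has integer period, hence action at least $1$. An orbit with $z=0$ is a Reeb orbit of $\{r=r_0\}$, and also has action at least $1$ if $r_0$ is large. After a small perturbation, the contact form is nondegenerate and $a>3/4$.

\smallskip
\emph{The cap.} Compactify the disk $\{\pi|z|^2<3/2\}$ to a sphere $S^2$ of area $3/2$, and set
\[
Q=\big((\widehat V\times S^2)\setminus\operatorname{int}W\big)\cup\big((-\infty,0]\times Y\big),\qquad E=\widehat V\times\{\infty\}.
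\]
Let $V_j\subset\widehat V$ be the domain bounded by $\{r=r_0+j\}$. Choose a compatible $J$ on $Q$ that is cylindrical on the negative end, and equal to $J_V\oplus i$ near $E$ and over $\widehat V\setminus V_1$. Here $J_V$ is cylindrical outside $V$. Call a rational curve in $Q$ a \emph{line} if all its punctures are negative and it has intersection number $1$ with $E$. Lines have three properties.
\begin{enumerate}
\item By positivity of intersections, a line meets $E$ exactly once, transversely, and so is somewhere injective. Since $Q\setminus E$ is exact, every nonconstant curve without positive ends meets $E$. Hence a limit of lines has a single nonconstant component in $Q$.
\item By Stokes' theorem, the ends of a line have total action less than $3/2<2a$. So a line is either a sphere or a plane with a short negative end.
\item A line that leaves the region over $V_1$ is a fiber $\{v\}\times S^2$. Indeed, $r$ is constant along it by the maximum principle, so it projects to a holomorphic sphere in the exact manifold $\widehat V$. These fibers are regular, having trivial normal bundle.
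\end{enumerate}
We record counts of lines in $\cS$, giving a sphere the weight $1$ and a plane ending at $\gamma$ the weight $q_\gamma$.

\smallskip
\emph{The constraints.} Push $\Lambda$ along the Liouville flow until it reaches $E$ or $\partial V_3\times S^2$. After smoothing, this is a homotopy in $Q$ from $\Lambda$ to a map $\Lambda_1=(f,\zeta)\colon S^m\to\widehat V\times S^2$ with $\zeta=\infty$ on $f^{-1}(V_2)$. By hypothesis, $[f]\ne0$ in $H_m(\widehat V;\Q)$. By Poincar\'e duality and Thom's realization of rational homology classes, there is a proper map $C\to\widehat V$ from an oriented $m$-manifold, transverse to $f$, with $k=C\cdot f\ne0$.

Apply to both $C$ and $f$ an isotopy supported in $V_2$ that moves their finitely many intersection points out of $V_1$. Then perturb $\zeta$ near these points so that $\zeta\neq\infty$ at them. Now $\Lambda_1$ is disjoint from $C_\infty=C\times\{\infty\}$, and the part of $\Lambda_1$ over $V_1$ lies in $E$. By (1), a line through $C_\infty$ misses that part. By (3), the lines through both $C_\infty$ and $\Lambda_1$ are exactly the fibers over the intersection points of $C$ and $f$. Their count is $\pm k$.

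\smallskip
\emph{The cycle.} Let $x\in\cS$ count the rigid punctured lines through $C_\infty$. It has pure parity. One-dimensional families of such lines end by breaking off a cylinder in $\widehat Y$, so the coefficient of each $q_\gamma$ in $\partial x$ vanishes. The remaining constant term vanishes too, because $1\ne0$ in $\CH(Y)$. Thus $x$ is a cycle.

Let $T$ be the union of $(-\infty,0]\times\Lambda$ with the homotopy from $\Lambda$ to $\Lambda_1$. As $\dim T+\dim C=2n-1$, we may assume that $T$ misses $C_\infty$. Let $y\in\cS$ count the rigid lines through $C_\infty$ with a marked point on $T$. By (1)--(3) and SFT compactness, a one-dimensional family of such lines can end in three ways:
\begin{itemize}
\item the marked point reaches $\Lambda_1$;
\item a curve in $\widehat Y$ breaks off and carries the marked point, on $\R\times\Lambda$;
\item a curve in $\widehat Y$ breaks off without the marked point.
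\end{itemize}
Trivial cylinders do not occur in the second case, since $\Lambda$ misses the short orbits. Counting ends gives $\pm k\cdot 1\pm N_\Lambda x\pm\partial y=0$. By Proposition \ref{prop:DN}, $D[x]=\pm k\cdot1$.
\end{proof}

\subsubsection{Case 2: a last handle of index $n-1$}

\begin{proposition}\label{prop:belt}
Let $Y$ bound a Weinstein domain of dimension $2n\ge6$ whose last handle has index $m$ and belt sphere $\Sigma$. If $\Lambda\subset Y$ is a Legendrian sphere with $\Lambda\cdot\Sigma\ne0$, then $1\in\Ima D$.
\end{proposition}

\begin{proof}
By (W3), we may assume that near the last critical point the Liouville form and the Morse function $\phi$ are those of $(\widehat U,F)$ near the saddle \eqref{eqn:saddle}. Identify $Y$ with $Y_\eta=\{\phi=\eta\}$ for a small $\eta>0$. Fix a small $\rho>0$, and let $O\cong\R^m\times\Sigma$ be the part of $Y_\eta$ in this chart with $|q|<2\rho$.

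Away from $\{|q|<\rho\}$, the levels $Y_\eta$ and their contact forms converge smoothly as $\eta\to0$. We choose the almost complex structures to converge there as well. A Reeb orbit that leaves $O$ then has action bounded below independently of $\eta$. In the chart, the flow of $(q,p)$ is linear and hyperbolic, so the only closed orbits are the covers of $\beta=\{q=p=0\}$, which has action $\eta$. For small $\eta$, after a perturbation outside $O$, the contact form is nondegenerate and $\beta$ is its only short orbit.

Every plane asymptotic to $\beta$ stays in $\R\times O$ when $\eta$ is small. Otherwise a translate of it would meet $\{0\}\times(Y_\eta\setminus O)$. The monotonicity lemma would then bound its area in $\{s\le1\}$ from below independently of $\eta$, whereas Stokes' theorem bounds this area by $e\eta$.

These planes therefore all have index $m\ge2$, so $\partial q_\beta=0$. They cannot break, since $\beta$ has least action. Modulo translation they form a closed oriented $(m-1)$-manifold, and their projections to $Y$ sweep out a class $c[\Sigma]$ in $H_n(O,\beta)\cong H_n(O)\cong\Z$. Consequently
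\begin{equation}\label{eqn:local}
N_\Lambda(q_\beta)=\pm c\,(\Lambda\cdot\Sigma)\cdot1 .
\end{equation}
By Proposition \ref{prop:DN}, it remains to show that $c\neq0$.

The integer $c$ depends only on $\eta$ and on $J$ over $O$. We may therefore compute it in $\partial U_\eta$, with the same small $\eta$ and the same $J$ over $O$. The Legendrian sphere $\Lambda_0=\{p=0,\ z>0\}\subset\partial U_\eta$ generates $H_m(U_\eta)$. By Proposition \ref{prop:split}, its operation $D$ sends some class to $1\neq0$. Since $D$ has degree $-m$, we may take that class to have degree $m$. By Proposition \ref{prop:index}, it is a multiple of $[q_\beta]$. Thus $D[q_\beta]\neq0$, and Proposition \ref{prop:DN} together with \eqref{eqn:local} gives $c\ne0$.
\end{proof}

\subsection{The surgery cobordism}\label{ss:disk}

\begin{proposition}\label{prop:disk}
Let $X$ be an exact cobordism with convex boundary $Y$. Suppose that the Legendrian sphere $\Lambda\subset Y$ bounds a Lagrangian disk in $X$ that is cylindrical near $Y$. Then $\Phi_X\circ D=0$.
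\end{proposition}

\begin{proof}
Extend the disk by $[0,1]\times\Lambda$ in the completion $\widehat X$, and identify the result with the unit disk in $\R^n$. For large generic $b_i$, a Weinstein neighborhood contains the irrational ellipsoid
\[
B=\Big\{|q|^2+\sum b_ip_i^2\le1\Big\}\subset T^*\R^n .
\]
The interior of $B$ contains $\{0\}\times\Lambda$. Choose the copy of $U$ so small that it lies both in the interior of $B$ and in a collar $(-\delta,\delta)\times Y$. We can cut $\widehat X\setminus U$ along $\{-\delta\}\times Y$ or along $\partial B$. The primitives adapted to the two cuts differ by a compactly supported exact form. Theorem \ref{thm:Pardon} gives
\begin{equation}\label{eqn:two}
(\Phi_X\otimes\Id)\circ\Delta=(\Id\otimes\Phi_{B\setminus U})\circ\Phi_{\widehat X\setminus B}.
\end{equation}
Every Reeb orbit of $\partial B$ has degree at least $2m$. The orbit $\beta$ is contractible in $U$, so it also has degree $m$ in the trivialization coming from $B$. Hence every cylinder from $\partial B$ to $\beta$ has positive index, and $\ell\circ\Phi_{B\setminus U}=0$. Applying $\Id\otimes\ell$ to \eqref{eqn:two} proves the claim.
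\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\CH$ is monoidal, we may assume that $W$ is connected. If $W=V\times\D$, let $X=W_\Lambda$. Then $1\in\Ima D$ by Proposition \ref{prop:split}. By (W1), this also covers flexible domains with $n=2$.

If $W$ is flexible and $n\ge3$, let $X$ be $W_\Lambda$ with the $2$-handles of Proposition \ref{prop:handle} attached to its convex boundary. Then $1\in\Ima D$ for $\Lambda\subset\partial_+X$, by Propositions \ref{prop:handle} and \ref{prop:belt}.

In both cases $\partial_-X=Y_\Lambda$, and $\Lambda$ bounds the co-core of the surgery handle in $X$. Proposition \ref{prop:disk} gives $1=\Phi_X(1)=0$ in $\CH(Y_\Lambda)$.
\end{proof}

\end{document}
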